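\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\title{A simpler proof of the compactness theorem\\ for 4d Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\providecommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Haslhofer and M\"uller proved that complete 4d Ricci shrinkers with a lower entropy bound subconverge to an orbifold shrinker. Their proof rests on the $L^2$ curvature estimate of Cheeger-Naber, and hence on the slicing and transformation theorems behind the codimension four theorem. We give a proof that relies on none of these results. The main step is a short blow-up argument at the largest possible cone angle.
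\end{abstract}

\section{Introduction}

This note gives a simpler proof of the compactness theorem of Haslhofer-M\"uller \cite{HM15}. By a \emph{Ricci shrinker} we mean a complete connected Riemannian manifold $(M^n,g)$ with a smooth potential $f$ solving
\begin{equation}\label{soliton}
\Rc+\Hess f=\tfrac12 g.
\end{equation}
Following \cite{HM11}, we take a minimum point $p$ of $f$ as basepoint, and we fix the additive constant in $f$ by requiring $\int_M(4\pi)^{-n/2}e^{-f}dV=1$. Perelman's entropy \cite{Per02} is then
\begin{equation}
\mu(g)=\int_M\big(\abs{\D f}^2+R+f-n\big)(4\pi)^{-n/2}e^{-f}dV.
\end{equation}

\begin{thm}[Haslhofer-M\"uller \cite{HM15}]\label{main}
Every sequence $(M_i,g_i,f_i,p_i)$ of 4d Ricci shrinkers with $\mu(g_i)\geq\underline{\mu}>-\infty$ has a subsequence that converges to an orbifold Ricci shrinker in the pointed orbifold Cheeger-Gromov sense.
\end{thm}

The convergence is in the pointed Gromov-Hausdorff sense, and $(g_i,f_i)$ converges smoothly away from a locally finite subset of the limit. Near each point of this subset, the limit is the quotient of a ball carrying a smooth solution of \eqref{soliton} by a finite subgroup of $\mathrm{O}(4)$; see \cite[Sec.~3]{HM11}.

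The earlier result \cite[Thm.~1.1]{HM11} gives the same conclusion under the additional hypothesis
\begin{equation}\label{goal}
\sup_i\int_{B_r(p_i)}\abs{\Rm}^2\,dV<\infty\qquad\text{for every }r<\infty.
\end{equation}
It extends work on Einstein manifolds \cite{And89,BKN89,Tia90} and on compact shrinkers \cite{CS07,Web11}. The content of Theorem \ref{main} is that \eqref{goal} holds automatically. In \cite{HM15} this is deduced, after a conformal change, from the $L^2$ curvature estimate of Cheeger-Naber \cite{CN15}, which is a consequence of their solution of the codimension four conjecture. Later structure theory for shrinkers in all dimensions \cite{LLW21} also builds on \cite{CN15}. We prove \eqref{goal} directly from the classical theory of Anderson and Cheeger-Colding.

\begin{rem}
This classical theory and \cite[Thm.~1.1]{HM11} are also inputs to the original proof. What we remove is the transformation theorem, the slicing theorem, the higher order estimates and the diffeomorphism finiteness theorem of \cite{CN15}. Their place is taken by Sections \ref{sec_split} and \ref{sec_energy}. The two propositions proved there are known from \cite{CN15}; our contribution is their proof.
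\end{rem}

The main difficulty is to rule out the cones $\RR^2\times C(S^1_\beta)$, $\beta<2\pi$, as limits of almost Ricci-flat manifolds. Cheeger-Naber do this by finding a level set of a harmonic map $u$ to $\RR^2$ along which the manifold almost splits off $\RR^2$ at all scales. We instead take $\beta$ as large as possible. Then any non-Euclidean blow-up that splits off \emph{one} line is the same cone again. A level set along which one line splits off is easy to find, because in dimension four $\int_B\abs{\Hess u}^2$ scales like the area of $u(B)$. Blowing up at the smallest scale at which this level set still sees the cone, we find that it also sees the cone at half that scale.

To my knowledge this combination of an extremal angle with the plain Hessian energy is new. Several other ideas are borrowed. Choosing a level set by a covering argument and blowing up along it is the strategy of \cite{CN15}; level sets of splitting maps appear already in \cite{CCT02}. Using a gap in the growth rates of harmonic functions on a cone to keep $u$ from degenerating is the mechanism of the geometric transformation theorem of Cheeger-Jiang-Naber \cite{CJN21}. Section \ref{sec_energy} is a compressed form of the neck analysis in \cite{Ban90,AC91,CN15}. The reduction in Section \ref{sec_shrinker} follows \cite{HM15}, with the conformal change of Z.~Zhang \cite{Z10} and an integration by parts of Munteanu-Sesum \cite{MS13}.

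\section{The proof}

By \cite[Thm.~1.1]{HM11}, it suffices to establish \eqref{goal}. We first bound the \emph{energy} $\int\abs{\Rm}^2$ of almost Ricci-flat 4-manifolds, and return to shrinkers at the end. In dimension four, both the energy and $\int\abs{\Hess v}^2$ are unchanged when the metric is rescaled. Throughout, constants $C$ are independent of $i$, and we pass to subsequences freely.

\subsection{Limit spaces}

A \emph{blow-up sequence} is a sequence of pointed oriented Riemannian 4-manifolds $(M_i,g_i,x_i)$, not necessarily complete, such that for some $\kappa>0$ and every $\rho<\infty$ the ball $B_\rho(x_i)$ is relatively compact for large $i$, and
\[
\sup_{B_\rho(x_i)}\abs{\Rc}\to0,\qquad \liminf_{i\to\infty}\Vol B_\rho(x_i)\geq\kappa\rho^4.
\]
Such a sequence subconverges in the pointed Gromov-Hausdorff sense to some $(X,x)$, and we call $X$ a \emph{limit space}. On $M_i$ and on $X$, let $\theta(y,r)$ be the 4-dimensional Hausdorff measure of $B_r(y)$ divided by that of a Euclidean $r$-ball. We use the following standard facts. They are local, so incompleteness does no harm.

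\begin{description}
\item[(A) Volume] \cite{Col97}, \cite[Sec.~5]{CC97}. If $y_i\to y\in X$, then $\theta(y_i,r)\to\theta(y,r)$. By Bishop-Gromov, $\theta(y_i,r)\geq(1-o(1))\,\theta(y_i,s)$ uniformly for $0<r\leq s\leq\rho$. Thus $\theta(y,r)$ is nonincreasing in $r$. It tends to a density $\theta(y)\leq1$ as $r\to0$, and to a number $\theta(X)>0$ independent of $y$ as $r\to\infty$.

\item[(B) Cones] \cite{CC96}, \cite[Sec.~5, 6]{CC97}. If $X$ contains a line, then it splits off a line isometrically. If $\theta(y)=\theta(X)$, then $X$ is a metric cone with vertex $y$. Two distinct vertices lie on a line, and half-spaces do not occur. Hence such a cone is either $\RR^4$, or is $\RR^k\times C(Z)$ with $k\leq2$, with $Z$ compact and connected, and with set of vertices exactly $\RR^k\times\{\text{tip}\}$.

\item[(C) Regularity] \cite{And90}, \cite[Sec.~7]{CC97}. Call $y$ \emph{regular} if $\theta(y)=1$ and \emph{singular} otherwise. There is a universal $\eps>0$ such that singular points have $\theta(y)\leq1-\eps$. The regular set is open and is a smooth Ricci-flat manifold. On its relatively compact open subsets the convergence is realized by embeddings into $M_i$, under which the metrics converge in $C^{1,\alpha}$ and the energy stays bounded. In particular, the regular set is orientable.

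\item[(D) Harmonic functions] \cite{CY75,CCM95,CC96}. Locally uniformly bounded harmonic functions $v_i$ on $B_{\rho_i}(x_i)$, $\rho_i\to\infty$, subconverge locally uniformly to a locally Lipschitz function $v$ that is harmonic on the regular set. If $v$ is nonconstant and $\int_{B_\rho(x_i)}\abs{\Hess v_i}^2\to0$ for every $\rho$, then $X$ splits off a line. Conversely, if $X=\RR^2\times Y$, then there are harmonic maps $u_i:B_6(x_i)\to\RR^2$ that converge uniformly to the projection and satisfy $\int_{B_6(x_i)}\abs{\Hess u_i}^2\to0$.
\end{description}

The splitting criterion in (D) is usually stated assuming also that $\abs{\D v_i}\to1$ in $L^2_{\mathrm{loc}}$. By the Poincar\'e inequality, this holds after multiplying $v_i$ by a constant.

If $d(x_i,y_i)$ and $r_i>0$ are bounded, then by (A) the sequence $(M_i,r_i^{-2}g_i,y_i)$ is again a blow-up sequence, and its limits $X'$ satisfy
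\begin{equation}\label{inherit}
\theta(X')\geq\theta(X).
\end{equation}
By a diagonal argument, pointed limits of limit spaces with $\theta(X)$ bounded away from zero are limit spaces. In particular, tangent cones at $y$ and blow-downs of $X$ are limit spaces. They are cones whose vertex has density $\theta(y)$ and $\theta(X)$, respectively. Finally, $\theta(X)=1$ only for $X=\RR^4$.

\subsection{Limit spaces that split off a line}\label{sec_split}

For $0<\theta_0<1$, let $X_0=\RR^2\times C(S^1_{2\pi\theta_0})$, where the circle has length $2\pi\theta_0$. Write $z:X_0\to\RR^2$ for the projection. We call $\RR^2\times\{\text{tip}\}$ the \emph{axis}, and denote by $0$ its point with $z=0$.

\begin{lemma}\label{liouville}
Let $1<\gamma<\min\{2,1/\theta_0\}$. If $v:X_0\to\RR$ is locally Lipschitz, harmonic off the axis, and $\abs{v}\leq C(1+d(0,\cdot))^\gamma$, then $v$ is an affine function of $z$.
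\end{lemma}

\begin{proof}
By mollifying in $z$, we may assume that all $z$-derivatives of $v$ are locally Lipschitz. They are weakly harmonic across the axis, since cutting off its $\delta$-neighborhood produces an error $O(\delta)$. Four applications of Caccioppoli's inequality give
\[
\int_{B_\rho(0)}\abs{\partial_z^4v}^2\leq C\rho^{-8}\int_{B_{16\rho}(0)}v^2\leq C\rho^{2\gamma-4}\to0\qquad(\rho\to\infty).
\]
So $v$ is a polynomial in $z$, and the growth bound forces $v=v_0+z_1v_1+z_2v_2$. Here each $v_j$ is a continuous function on $C(S^1_{2\pi\theta_0})$, harmonic off the tip, and of growth $O(t^\gamma)$ in the distance $t$ from the tip. In the conformal coordinate $\zeta\in\mathbb{C}$ with $\abs{\zeta}=t^{1/\theta_0}$, it is an entire harmonic function of sublinear growth, hence constant.
\end{proof}

\begin{prop}\label{split}
The only limit space that splits off a line is $\RR^4$.
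\end{prop}

\begin{proof}
Suppose not, and let $\theta_0$ be the supremum of $\theta(X)$ over all limit spaces $X\neq\RR^4$ that split off a line. Applying (C) to blow-downs gives $\theta_0<1$. The supremum is attained, by a limit of the blow-downs of a maximizing sequence. Define $X_0$ using this $\theta_0$, fix $\gamma$ as in Lemma \ref{liouville}, and fix $\theta_1\in(\theta_0,1)$.

\medskip\noindent\emph{Step 1. If a limit space $X$ splits off a line and $\theta_0\leq\theta(X)<1$, then $X$ is isometric to $X_0$.}

The space $X=\RR\times Y$ has a singular point. Otherwise $Y$ would be a complete Ricci-flat 3-manifold, hence flat, and its Euclidean volume growth would give $X=\RR^4$. At any singular point $y$ the tangent cones split off a line, so
\[
\theta(y)\leq\theta_0\leq\theta(X)\leq\theta(y).
\]
By (B), $X$ is a cone and every singular point is a vertex. Thus $X=\RR^k\times C(Z)$ with $k\in\{1,2\}$, where $Z$ is a smooth closed connected manifold. If $k=1$, then $Z$ is an orientable surface of curvature one, so again $X=\RR^4$. Hence $k=2$, and $Z$ is a circle of length $2\pi\theta_0$.

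\medskip\noindent\emph{Step 2. Choice of a level set.}

By Step 1, some blow-up sequence $(M_i,g_i,x_i)$ converges to $(X_0,0)$. By (D), there are harmonic maps $u_i:B_6(x_i)\to\RR^2$ and numbers $\eps_i>0$ with $\eps_i\to0$, such that $u_i\to z$ uniformly and $\int_{B_6(x_i)}\abs{\Hess u_i}^2\leq\eps_i^2$. Call a ball $B_r(y)$ with $y\in B_1(x_i)$ and $r\leq1$ \emph{bad} if
\[
\int_{B_r(y)}\abs{\Hess u_i}^2>\eps_i\big(\diam u_i(B_{5r}(y))\big)^2.
\]
By Vitali's lemma, there are disjoint bad balls $B_{s_j}(q_j)$ such that the balls $B_{5s_j}(q_j)$ cover all bad balls. So the image under $u_i$ of the union of the bad balls has area at most
\[
\sum_j\pi\big(\diam u_i(B_{5s_j}(q_j))\big)^2\leq\frac{\pi}{\eps_i}\int_{B_6(x_i)}\abs{\Hess u_i}^2\leq\pi\eps_i.
\]
Choose $c_i\to0$ in $\RR^2$ outside this image, and replace $u_i$ by $u_i-c_i$. We still have $u_i\to z$. No bad ball is centered on $\Sigma_i=u_i^{-1}(0)\cap B_1(x_i)$, so
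\begin{equation}\label{good}
\int_{B_r(y)}\abs{\Hess u_i}^2\leq4\eps_i\sup_{B_{5r}(y)}\abs{u_i}^2\qquad\text{for all }y\in\Sigma_i,\ r\leq1.
\end{equation}

\noindent\emph{Step 3. Choice of a scale.}

Call a pair $(y,r)\in\Sigma_i\times(0,1]$ \emph{admissible} if $\theta(y,r)\leq\theta_1$ and
\begin{equation}\label{growth}
\abs{a\cdot u_i}\leq\Big(1+\frac{d(y,\cdot)}{r}\Big)^{\gamma}\sup_{B_r(y)}\abs{a\cdot u_i}\qquad\text{on }B_6(x_i),\text{ for all }a\in\RR^2.
\end{equation}
Admissible pairs are supplied by the following observation.

\begin{itemize}
\item[$(*)$] Suppose that a blow-up sequence converges to $X_0$, and that continuous $\RR^2$-valued maps $w_i$ converge uniformly to $z$ on $B_\rho(0)$, where $\rho\geq2$. Then $w_i$ has zeros $q_i\to0$. For any such zeros, any fixed $r\in(0,1]$ and all large $i$, we have $\theta(q_i,r)\leq\theta_1$, and
\[
\abs{a\cdot w_i}\leq\Big(1+\frac{d(q_i,\cdot)}{r}\Big)\sup_{B_r(q_i)}\abs{a\cdot w_i}\qquad\text{for all }a\in\RR^2
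\]
on the region of uniform convergence.
\end{itemize}
To find the zeros, take a disc $\{\abs{z}\leq\delta\}\times\{q\}$ with $q$ at distance $\delta$ from the tip. By (C) it embeds into the approximating manifolds. The maps $w_i$ converge uniformly to the identity on it, so by Brouwer's theorem they have a zero there for large $i$. Now let $\delta\to0$ slowly. Next, $\theta(q_i,r)\to\theta_0<\theta_1$. Finally, uniformly for $\abs{a}=1$, the left side of the inequality is at most $d(q_i,\cdot)+o(1)$, while the right side equals $r+d(q_i,\cdot)+o(1)$. This proves $(*)$.

Applying $(*)$ to $u_i$ shows that the infimum of the admissible radii tends to zero as $i\to\infty$. For each large $i$ it is positive, because $M_i$ is smooth and $\theta_1<1$. We can therefore choose admissible pairs $(y_i,r_i)$ with $r_i\to0$ such that
\begin{equation}\label{minimal}
\text{no pair of the form $(y,r_i/2)$ is admissible.}
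\end{equation}
Any limit point of $y_i$ has $z=0$ and, by (A), density at most $\theta_1$. Hence $y_i\to0$.

\medskip\noindent\emph{Step 4. The blow-up is $X_0$ again.}

Let $(X,y)$ be a limit of $(M_i,r_i^{-2}g_i,y_i)$. For the rest of the proof, balls and distances refer to these rescaled metrics. By \eqref{inherit} and admissibility, $\theta_0\leq\theta(X)\leq\theta_1$.

Let $m_i=\sup_{B_1(y_i)}\abs{u_i}$, and choose a unit vector $a_i$ such that $v_i=a_i\cdot u_i/m_i$ satisfies $\sup_{B_1(y_i)}\abs{v_i}=1$. By \eqref{growth} we have $\abs{u_i}\leq m_i(1+d(y_i,\cdot))^\gamma$; in particular $m_i>0$. So \eqref{good} and scale invariance give
\[
\int_{B_\rho(y_i)}\abs{\Hess v_i}^2\leq4\eps_i(1+5\rho)^{2\gamma}\to0\qquad\text{for every }\rho.
\]
The limit of $v_i$ is nonconstant, since $v_i(y_i)=0$. By (D), $X$ splits off a line, and by Step 1 we may identify $X$ with $X_0$. We translate so that $z(y)=0$.

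\medskip\noindent\emph{Step 5. Half the scale is admissible.}

The seminorm $a\mapsto\sup_{B_1(y_i)}\abs{a\cdot u_i}$ is a norm, by \eqref{growth} and because the components of $u_i$ are linearly independent for large $i$. Hence there are $A_i\in\mathrm{GL}(2,\RR)$ such that $w_i=A_iu_i$ satisfies
\[
\abs{a}\leq\sup_{B_1(y_i)}\abs{a\cdot w_i}\leq2\abs{a}\qquad\text{for all }a\in\RR^2.
\]
Condition \eqref{growth} is invariant under such linear changes. By (D) and Lemma \ref{liouville}, $w_i$ converges locally uniformly to an affine function of $z$. The limit vanishes at $y$, so it equals $Az$ for some matrix $A$, and the lower bound above shows that $A$ is invertible. Replacing $A_i$ by $A^{-1}A_i$, we may assume that $w_i\to z$.

Let $q_i\to0\in X$ be zeros of $w_i$ as in $(*)$, and let $D$ be a bound for $d(y_i,q_i)$. Since $r_i\to0$ and the points $y_i$ approach $x_i$ in the original metrics, we have $q_i\in\Sigma_i$. Uniformly for $\abs{a}=1$,
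\[
\sup_{B_1(y_i)}\abs{a\cdot w_i}\to1,\qquad\sup_{B_{1/2}(q_i)}\abs{a\cdot w_i}\to\tfrac12.
\]
Writing $d_i=d(q_i,\cdot)$, we thus obtain from the admissibility of $(y_i,r_i)$ that
\[
\abs{a\cdot w_i}\leq(2+o(1))(1+D+d_i)^\gamma\sup_{B_{1/2}(q_i)}\abs{a\cdot w_i}
\]
on the whole domain of $u_i$. Because $2^\gamma>2$, there is a constant $\rho$ such that, for large $i$,
\[
\abs{a\cdot w_i}\leq(1+2d_i)^\gamma\sup_{B_{1/2}(q_i)}\abs{a\cdot w_i}
\]
wherever $d_i\geq\rho$. By $(*)$ with $r=\frac12$, the same inequality holds for large $i$ where $d_i\leq\rho$, and $\theta(q_i,\frac12)\leq\theta_1$. In the original metric this says that $(q_i,r_i/2)$ is admissible, contradicting \eqref{minimal}.
\end{proof}

\subsection{The energy bound}\label{sec_energy}

Suppose that a limit space is a cone. Away from a given vertex its tangent cones split off a line, so by Proposition \ref{split} it is regular there. Its cross-section is then a closed connected 3-manifold with $\Rc=2g$, and thus has constant curvature one. So the cone is $\RR^4/\Gamma$, with $\Gamma$ acting freely on $S^3$. In particular, for every limit space $X$ and every $y\in X$,
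\begin{equation}\label{discrete}
\theta(y),\ \theta(X)\in\{1,\tfrac12,\tfrac13,\dots\}.
\end{equation}

\begin{prop}\label{energy}
Every blow-up sequence satisfies $\limsup_{i\to\infty}\int_{B_1(x_i)}\abs{\Rm}^2<\infty$.
\end{prop}

\begin{proof}
Suppose not. Among all convergent blow-up sequences $(M_i,g_i,x_i)\to(X,x)$ with $\int_{B_1(x_i)}\abs{\Rm}^2\to\infty$, choose one for which $\theta(X)=1/m$ is largest. This is possible by \eqref{discrete}, and $m\geq2$ by (C). Scaling the metrics down slowly can only increase the energy of the unit ball. So we may replace $X$ by a blow-down and assume that $X=\RR^4/\Gamma$ with vertex $x$.

Fix $\theta_1$ with $\frac1m<\theta_1<\frac1{m-1}$, and consider the pairs $(y,r)\in B_1(x_i)\times(0,1]$ with $\theta(y,r)\leq\theta_1$. For fixed $r$, the pair $(x_i,r)$ qualifies when $i$ is large. As in Step 3 above, we can choose such pairs $(y_i,r_i)$ with $r_i\to0$ so that no pair $(y,r_i/2)$ qualifies. Then $y_i\to x$, since $x$ is the only singular point. We bound the energy of $B_2(y_i)\supset B_1(x_i)$ in two pieces.

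\medskip\noindent\emph{The bubble.}
Let $X'$ be a limit of $(M_i,r_i^{-2}g_i,y_i)$. By the choice of $r_i$, every $q\in X'$ satisfies $\theta(q)\geq\theta(q,\frac12)\geq\theta_1>1/m$. If the energy of the approximating manifolds were unbounded in every neighborhood of $q$, a diagonal argument would give a counterexample converging to a tangent cone at $q$. This contradicts the choice of $m$. By compactness of closed balls in $X'$, we conclude that
\begin{equation}\label{bubble}
\limsup_{i\to\infty}\int_{B_{\rho r_i}(y_i)}\abs{\Rm}^2<\infty\qquad\text{for every }\rho.
\end{equation}

\noindent\emph{The neck.}
Let $s_i\leq4$ with $s_i/r_i\to\infty$. By (A) and \eqref{inherit}, any limit $(X'',y)$ of $(M_i,s_i^{-2}g_i,y_i)$ satisfies $1/m\leq\theta(X'')\leq\theta(y)\leq\theta_1$. By \eqref{discrete}, both $\theta(X'')$ and $\theta(y)$ equal $1/m$. Hence $X''$ is a flat cone with vertex $y$, regular away from $y$.

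Write $d=d(y_i,\cdot)$ and $A_s=\{s/2<d<2s\}$. We claim that there is a constant $L$ such that, for large $i$ and all $s\in[Lr_i,4]$, the annulus $A_s$ has energy at most $L$ and carries a smooth vector field $V_s$ with
\begin{equation}\label{field}
\abs{V_s}+s\abs{\D V_s}\leq L,\qquad\langle V_s,\dot\sigma\rangle\geq\tfrac12
\end{equation}
for every unit speed minimizing geodesic $\sigma$ starting at $y_i$. Otherwise, along a subsequence, these properties would fail with constants $L_i\to\infty$ at some scales $s_i\in[L_ir_i,4]$. But by the previous paragraph and (C), the rescaled annuli converge in $C^1$, with bounded energy, to an annulus in a flat cone. On these annuli the geodesics $\sigma$ converge in $C^1$ to radial ones. So the radial unit field of the cone, transplanted to $M_i$, satisfies \eqref{field} with a fixed constant. This proves the claim.

Patch the fields $V_s$, $s=2^jLr_i$, by a smooth partition of unity with gradients bounded by $C/d$. The second inequality in \eqref{field} is preserved, so the resulting field has length at least $\frac12$. Normalizing it gives a unit vector field $\nu$ on $\{Lr_i\leq d\leq4\}$ with $\abs{\D\nu}\leq C/d$. By Chern's transgression formula \cite{Che44}, a unit vector field provides a primitive of the Gauss-Bonnet form:
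\[
\big(\abs{\Rm}^2-4\abs{\Rc}^2+R^2\big)\,dV=\mathrm{d}\Pi,\qquad\abs{\Pi}\leq C\big(\abs{\Rm}\abs{\D\nu}+\abs{\D\nu}^3\big).
\]
Let $\varphi$ be the piecewise linear function of $d$ that equals $1$ on $[2Lr_i,2]$ and vanishes outside $[Lr_i,4]$. Stokes' theorem gives
\[
\int\varphi\abs{\Rm}^2\leq4\int\varphi\abs{\Rc}^2+C\sum_{s\in\{Lr_i,\,2\}}\int_{A_s}\big(s^{-2}\abs{\Rm}+s^{-4}\big)\leq C,
\]
where we used Cauchy-Schwarz, the energy bound on $A_s$, and $\Vol A_s\leq Cs^4$. Together with \eqref{bubble}, this bounds the energy of $B_2(y_i)$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}\label{sec_shrinker}

Let $(M_i,g_i,f_i,p_i)$ be as in Theorem \ref{main}, and fix $r$. Constants may now depend on $r$ and $\underline\mu$. We need three basic properties of shrinkers, which go back to \cite{Per02,Zha09,CZ10} and are collected in \cite[Sec.~2]{HM11}. First, the function $h=R+\abs{\D f}^2$ differs from $f$ by a constant, and
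\begin{equation}\label{hbound}
0\leq R\leq h\leq\tfrac14\big(d(p,\cdot)+\sqrt8\big)^2.
\end{equation}
Second, $\Vol B_{r+1}(p)\leq C$. Third, the entropy bound gives $\Vol B_\delta(x)\geq C^{-1}\delta^4$ whenever $\delta\leq1$ and $B_\delta(x)\subset B_{r+1}(p)$.

We begin with the Ricci curvature. By \eqref{soliton} and the Bianchi identity, the tensor $e^{-h}\Rc$ is divergence free. For a cutoff function $\varphi$ it follows that
\begin{align*}
\int\varphi^2\abs{\Rc}^2e^{-h}&=\int\varphi^2\langle\Rc,\tfrac12g-\Hess h\rangle e^{-h}
=\int\big(\tfrac12\varphi^2R+2\varphi\Rc(\D h,\D\varphi)\big)e^{-h}\\
&\leq\int\big(\tfrac12\varphi^2\abs{\Rc}^2+\tfrac12\varphi^2R+2\abs{\D h}^2\abs{\D\varphi}^2\big)e^{-h}.
\end{align*}
Take $\varphi$ equal to $1$ on $B_r(p_i)$ and supported in $B_{r+1}(p_i)$. Since $\abs{\D h}^2\leq h$, \eqref{hbound} and the volume bound give $\int_{B_r(p_i)}\abs{\Rc}^2\leq C$.

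It remains to bound the Weyl tensor $W$. Suppose that $E_i=\int_{B_r(p_i)}\abs{W}^2\to\infty$, and put $\delta_i=E_i^{-1/5}$. By the two volume bounds, $B_r(p_i)$ can be covered by $C\delta_i^{-4}$ balls of radius $\delta_i$ centered in it. One of them satisfies
\begin{equation}\label{concentrate}
\int_{B_{\delta_i}(x_i)}\abs{W}^2\geq C^{-1}E_i^{1/5}\to\infty.
\end{equation}
By \eqref{soliton} and its trace, the Ricci tensor of $\tilde g=e^{-h}g$ is
\[
\widetilde{\Rc}=\Rc+\Hess h+\tfrac12\,dh\otimes dh+\tfrac12\big(\Delta h-\abs{\D h}^2\big)g=\tfrac12\,dh\otimes dh+\tfrac12(3-h)g.
\]
So on $B_{r+1}(p_i)$ we have $C^{-1}g_i\leq\tilde g_i\leq g_i$ and $\abs{\widetilde{\Rc}}\leq C$. Together with the lower volume bound, this shows that $(M_i,\delta_i^{-2}\tilde g_i,x_i)$ is a blow-up sequence, once we pass to the oriented double cover if necessary. Passing to the cover decreases neither the volume nor the energy of balls. The unit ball of $\delta_i^{-2}\tilde g_i$ contains the ball in \eqref{concentrate}, and $\int\abs{W}^2$ is conformally invariant. Thus \eqref{concentrate} contradicts Proposition \ref{energy}.

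Since $\abs{\Rm}^2\leq\abs{W}^2+2\abs{\Rc}^2$, we have established \eqref{goal}, and Theorem \ref{main} follows from \cite[Thm.~1.1]{HM11}.\qed

{\small
\begin{thebibliography}{99}

\bibitem{And89} M.~Anderson. Ricci curvature bounds and Einstein metrics on compact manifolds. \emph{J. Amer. Math. Soc.}, 2:455--490, 1989.

\bibitem{And90} M.~Anderson. Convergence and rigidity of manifolds under Ricci curvature bounds. \emph{Invent. Math.}, 102:429--445, 1990.

\bibitem{AC91} M.~Anderson and J.~Cheeger. Diffeomorphism finiteness for manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded. \emph{Geom. Funct. Anal.}, 1:231--252, 1991.

\bibitem{Ban90} S.~Bando. Bubbling out of Einstein manifolds. \emph{Tohoku Math. J.}, 42:205--216, 1990.

\bibitem{BKN89} S.~Bando, A.~Kasue and H.~Nakajima. On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth. \emph{Invent. Math.}, 97:313--349, 1989.

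\bibitem{CS07} H.-D.~Cao and N.~Sesum. A compactness result for K\"ahler Ricci solitons. \emph{Adv. Math.}, 211:794--818, 2007.

\bibitem{CZ10} H.-D.~Cao and D.~Zhou. On complete gradient shrinking Ricci solitons. \emph{J. Differential Geom.}, 85:175--185, 2010.

\bibitem{CC96} J.~Cheeger and T.~Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.}, 144:189--237, 1996.

\bibitem{CC97} J.~Cheeger and T.~Colding. On the structure of spaces with Ricci curvature bounded below.~I. \emph{J. Differential Geom.}, 46:406--480, 1997.

\bibitem{CCM95} J.~Cheeger, T.~Colding and W.~Minicozzi. Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature. \emph{Geom. Funct. Anal.}, 5:948--954, 1995.

\bibitem{CCT02} J.~Cheeger, T.~Colding and G.~Tian. On the singularities of spaces with bounded Ricci curvature. \emph{Geom. Funct. Anal.}, 12:873--914, 2002.

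\bibitem{CJN21} J.~Cheeger, W.~Jiang and A.~Naber. Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below. \emph{Ann. of Math.}, 193:407--538, 2021.

\bibitem{CN15} J.~Cheeger and A.~Naber. Regularity of Einstein manifolds and the codimension 4 conjecture. \emph{Ann. of Math.}, 182:1093--1165, 2015.

\bibitem{CY75} S.-Y.~Cheng and S.-T.~Yau. Differential equations on Riemannian manifolds and their geometric applications. \emph{Comm. Pure Appl. Math.}, 28:333--354, 1975.

\bibitem{Che44} S.-S.~Chern. A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds. \emph{Ann. of Math.}, 45:747--752, 1944.

\bibitem{Col97} T.~Colding. Ricci curvature and volume convergence. \emph{Ann. of Math.}, 145:477--501, 1997.

\bibitem{HM11} R.~Haslhofer and R.~M\"uller. A compactness theorem for complete Ricci shrinkers. \emph{Geom. Funct. Anal.}, 21:1091--1116, 2011.

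\bibitem{HM15} R.~Haslhofer and R.~M\"uller. A note on the compactness theorem for 4d Ricci shrinkers. \emph{Proc. Amer. Math. Soc.}, 143:4433--4437, 2015.

\bibitem{LLW21} H.~Li, Y.~Li and B.~Wang. On the structure of Ricci shrinkers. \emph{J. Funct. Anal.}, 280:108955, 2021.

\bibitem{MS13} O.~Munteanu and N.~Sesum. On gradient Ricci solitons. \emph{J. Geom. Anal.}, 23:539--561, 2013.

\bibitem{Per02} G.~Perelman. The entropy formula for the Ricci flow and its geometric applications. \emph{arXiv:math/0211159}, 2002.

\bibitem{Tia90} G.~Tian. On Calabi's conjecture for complex surfaces with positive first Chern class. \emph{Invent. Math.}, 101:101--172, 1990.

\bibitem{Web11} B.~Weber. Convergence of compact Ricci solitons. \emph{Int. Math. Res. Not.}, 2011(1):96--118, 2011.

\bibitem{Zha09} Z.-H.~Zhang. On the completeness of gradient Ricci solitons. \emph{Proc. Amer. Math. Soc.}, 137:2755--2759, 2009.

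\bibitem{Z10} Z.~Zhang. Degeneration of shrinking Ricci solitons. \emph{Int. Math. Res. Not.}, 2010(21):4137--4158, 2010.

\end{thebibliography}
}
\end{document}
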